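# Global well-posedness and finite-time blow-up for the generalized Cucker–Smale model with singular weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the kinetic Cucker–Smale equation in dimension $d\ge2$ with communication weight $|x|^{-\alpha}$ and velocity coupling $v|v|^{\beta-2}$. Carrillo, Choi and Hauray proved that it is locally well-posed in $L^p$ for $\alpha<d-1$ and $\beta\ge2$. We show that their solutions are global, with no restriction on the size of the data, when $\alpha<1$ and $\beta>2+2\alpha$. For the classical coupling $\beta=2$ we show that global regularity fails for every $\alpha\in(0,d)$: there is a smooth, compactly supported initial density that launches no global classical solution. For $\alpha<d-1$ the $L^p$ norm of the corresponding solution blows up in finite time.

## 1. Introduction

The model of Cucker and Smale [9] describes agents that adjust their velocities to those of their neighbours. For bounded Lipschitz communication weights, its kinetic version is globally well-posed and its flocking behaviour is well understood [1, 3, 10]. Weights that are singular at the origin give a dominant role to close encounters, and their Cauchy theory is far less complete; see the survey [13].

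Let $f=f(x,v,t)$ be the distribution of agents in $\mathbb R^d\times\mathbb R^d$, $d\ge2$. We study
$$\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big(F(f)f\big)=0,\qquad f|_{t=0}=f^0,\tag{1.1}$$
where
$$F(f)(x,v,t)=\int\psi(x-y)\,|w-v|^{\beta-2}(w-v)\,f(y,w,t)\,dy\,dw,\qquad \psi(x)=|x|^{-\alpha},\quad\beta\ge2 .$$

Carrillo, Choi and Hauray [2] constructed unique $L^p$ solutions for a short time when $(\alpha+1)p'<d$. For $\beta=2$, Choi and Jung [6] extended the local theory to super-Coulombic weights in weighted Sobolev spaces. Mucha and Peszek [14] obtained global measure-valued solutions for $\alpha<1/2$, with uniqueness for atomic data. Global theories for $\alpha<1$ are available in one dimension [7] and for a matrix-valued variant of the model [17]. Both rest on a reduction to a first-order equation. For related equations whose interaction is local in space, blow-up is known for monokinetic solutions [5] and for a solution of infinite mass [4]. To our knowledge, it has remained open whether the solutions of [2] are global.

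This paper answers the question in two regimes. If $\alpha<1$ and $\beta>2+2\alpha$, all these solutions are global. If $\beta=2$, some break down in finite time, however small $\alpha$ is and even for $f^0\in C_c^\infty$.

The global result comes from an integration by parts along pairs of characteristics. The underlying one-dimensional inequality is of the type studied in [11]; see also the treatment of the particle system in [16].

The blow-up is a cascade. A cluster at rest damps the velocities of the particles near it. Light clusters flying past exert a rapidly alternating shear, which confines these particles on average, as in Kapitza's pendulum and the Paul trap [12, 15]. Together the two effects contract a neighbourhood of the origin of phase space by a factor $e^{-T}$ in time $T$, at a cost polynomial in $T$. We arrange that the contracted matter forms a smaller and faster configuration of the same kind. The idea of blow-up by self-replication is due to Tao [18], and layers driven by the linearized flow of earlier layers appear in the work of Córdoba and Martínez-Zoroa [8].

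Section 2 collects the tools and states the results. Section 3 proves global well-posedness, and Section 4 constructs the blow-up.

**Notations.** We write $z=(x,v)$, $\rho=\int f\,dv$ and $p'=p/(p-1)$. The space $\mathcal P_1$ of probability measures with finite first moment carries the Wasserstein distance $d_1$. Lipschitz constants and radii in phase space refer to the norm $|x|+|v|$.

## 2. Preliminaries and main results

### 2.1. Mathematical tools

**Definition 2.1.** A *weak solution* on $[0,T]$ is a distributional solution $f\in L^\infty(0,T;L^p)\cap C([0,T];\mathcal P_1)$ of (1.1) with uniformly bounded velocity support. A *classical solution* on $[0,T]$ is a nonnegative, compactly supported solution in $C^1(\mathbb R^{2d}\times[0,T])$.

**Proposition 2.1** ([2, Theorem 2.1 and Section 3]). *Let $\beta\ge2$ and*
$$(\alpha+1)p'<d,\qquad f^0\in L^p\cap\mathcal P_1,\qquad \operatorname{supp}f^0\subset\{|v|\le R\}.\tag{2.1}$$
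*Then (1.1) has a unique weak solution on some interval $[0,T]$. It is supported in $\{|v|\le R\}$ and is the push-forward of $f^0$ by the flow $(X,V)(t,z)$ of $(v,F(f))$. Two weak solutions satisfy $d_1(f_1(t),f_2(t))\le e^{Ct}d_1(f_1(0),f_2(0))$, with $C$ controlled by their velocity supports and $L^p$ norms.*

Let $T_{\max}$ be the maximal time of existence. For $t<T_{\max}$ set
$$\Theta(t)=\sup_{z:\,|v|\le R}\int_0^t\!\!\int\psi(X(s,z)-y)\,|V(s,z)-w|^{\beta-2}f(y,w,s)\,dy\,dw\,ds ,$$
which is finite by Hölder's inequality.

**Lemma 2.1.** *We have $\|f(t)\|_{L^p}\le e^{(d+\beta-2)\Theta(t)}\|f^0\|_{L^p}$. If $T_{\max}<\infty$, then $\Theta(t)\to\infty$ as $t\to T_{\max}$. If $\beta=2$ and $f^0\in C^1_c$, then $f$ is classical on $[0,T]$ for all $T<T_{\max}$.*

*Proof.* Since $\nabla\psi\in L^{p'}_{\rm loc}$, the field $F(f)$ and its first derivatives in $z$ are continuous. Along characteristics,
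$$f=f^0\exp\Big(-\int_0^t\nabla_v\cdot F\,ds\Big),\qquad -\nabla_v\cdot F=(d+\beta-2)\int\psi(x-y)|v-w|^{\beta-2}f\,dy\,dw .$$
This gives the first assertion. It also gives the last, because for $\beta=2$ the divergence $-d\,\psi*\rho$ is $C^1$ in $x$.

Suppose that $T_{\max}<\infty$ and $\Theta$ is bounded. Then $F(f)$ is bounded on $\{|v|\le R\}$, so $f(t)$ converges in $d_1$ as $t\to T_{\max}$ to a density satisfying (2.1). Proposition 2.1 extends the solution, a contradiction. ∎

We also use the standard maximum principle for alignment [3, 10].

**Lemma 2.2.** *Consider a compact family of trajectories satisfying*
$$\dot V(z)=\int k(t,z,z')\big(V(z')-V(z)\big)\,dm(z')-\gamma V(z)+g(t,z),$$
*where $m$ is a finite positive measure on the family, $k\ge0$ and $g$ are bounded, and $\gamma\ge0$. Then for a.e. $t$*
$$\tfrac{d}{dt}\max|V|\le\max|g|,\qquad \tfrac{d}{dt}\max|V(z)-V(z')|\le\max|g(z)-g(z')| .$$

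Indeed, at a point or pair realizing the maximum, the first two terms make a nonpositive contribution.

Finally, splitting the integral at an optimal radius gives, for $0<\alpha<d$,
$$\|\psi*\rho\|_{L^\infty}\le C\|\rho\|_{L^1}^{1-\alpha/d}\|\rho\|_{L^\infty}^{\alpha/d}.\tag{2.2}$$

### 2.2. Main results

We distinguish two frameworks, both in dimension $d\ge2$.

- *Framework I (superlinear coupling):* $0<\alpha<1$ and $\beta>2+2\alpha$.
- *Framework II (linear coupling):* $0<\alpha<d$ and $\beta=2$.

**Theorem 2.1.** *In Framework I, assume (2.1). Then (1.1) has a unique global weak solution, and*
$$\|f(t)\|_{L^p}\le e^{C(1+t)}\|f^0\|_{L^p},\qquad C=C(d,\alpha,\beta,R).$$
*The $d_1$-stability estimate holds on every bounded time interval.*

**Theorem 2.2.** *In Framework II, for every $t^*>0$ there is a probability density $f^0\in C_c^\infty(\mathbb R^{2d})$ for which (1.1) has no classical solution on $[0,t^*]$.*

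*If $\alpha<d-1$, the solution of Proposition 2.1 with this datum has $T_{\max}\le t^*$ for every admissible $p$. It satisfies*
$$\int_0^{T_{\max}}\|\psi*\rho(t)\|_{L^\infty}\,dt=\infty,\qquad \|f(t)\|_{L^q}\ge\frac{c_q}{T_{\max}-t}\quad\text{whenever }\alpha q'<d,$$
*with $c_q>0$.*

**Remark 2.1.** For each $\beta>2$, sufficiently weak singularities thus give global well-posedness, while for $\beta=2$ no exponent in the range of [2] does. We leave open the cases $2<\beta\le2+2\alpha$, and $\beta>2$ with $\alpha\ge1$. We do not claim that the blow-up is stable, nor that it occurs exactly at $t^*$.

## 3. Global well-posedness for superlinear coupling

*Proof of Theorem 2.1.* Choose $q\in(2\alpha,2)$ with $q\le\beta-2$, and put $a=2\alpha/q<1$. Let $t<T_{\max}$, and let $\xi=X(\cdot,z)-X(\cdot,z')$ be the difference of two characteristics starting in $\{|v|\le R\}$. This set is invariant, so
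$$|\dot\xi|\le2R,\qquad \int_0^t|\ddot\xi|\,ds\le4R\,\Theta(t).$$

For $\delta>0$ let $\varphi(y)=\int_0^y\big((|u|+\delta)^{-a}-1\big)_+du$. Then $|\varphi|\le1/(1-a)$, and each component $\xi_i$ satisfies
$$\int_0^t\varphi'(\xi_i)\dot\xi_i^2\,ds=\big[\varphi(\xi_i)\dot\xi_i\big]_0^t-\int_0^t\varphi(\xi_i)\ddot\xi_i\,ds\le C(1+\Theta(t)).$$
Since $(|\xi|+\delta)^{-a}\le1+\varphi'(\xi_i)$ for every $i$, summation gives
$$\int_0^t\frac{|\dot\xi|^2}{(|\xi|+\delta)^{a}}\,ds\le C(1+t+\Theta(t)).$$
By Hölder's inequality,
$$\int_0^t\frac{|\dot\xi|^{\beta-2}}{(|\xi|+\delta)^{\alpha}}\,ds\le C\int_0^t\Big(\frac{|\dot\xi|^2}{(|\xi|+\delta)^{a}}\Big)^{q/2}ds\le Ct^{1-q/2}\big(1+t+\Theta(t)\big)^{q/2}.$$

Integrate against $f^0(z')\,dz'$, let $\delta\to0$, and take the supremum in $z$. The left side becomes $\Theta(t)$. As $q<2$, Young's inequality yields $\Theta(t)\le C(1+t)$. The theorem now follows from Lemma 2.1 and Proposition 2.1. ∎

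## 4. Finite-time blow-up for linear coupling

From now on we work in Framework II.

### 4.1. Parameters and a linear model

Fix a large integer $r=r(d,\alpha)$ and then a large integer $T_0$. For $k\ge0$ put $T=T_k=T_0+k$, and define $\tau,\dots,\kappa$ by requiring that each term of the list
$$T,\quad \tau^{-1},\quad \omega,\quad \Omega,\quad \sigma^{-1},\quad n,\quad \varepsilon^{-1},\quad L^{-1},\quad \ell^{-1},\quad \kappa^{-1}\tag{4.1}$$
be the $r$-th power of the preceding one. Set $\lambda=\kappa e^{-T}$. We display the index $k$ only when needed.

We shall use finitely many inequalities between monomials in these parameters, with exponents depending only on $d$ and $\alpha$. For large $r$, each is decided by its last parameter in (4.1). For large $T_0$, the number $e^{-\alpha T}$ is smaller than all these monomials, and each term of (4.1) at most doubles from $k$ to $k+1$.

In Sections 4.1–4.3, the constants $c,C$ do not depend on $T_0$ or $k$, nor on the parameters $K,\theta$ introduced below. The symbol $o(1)$ means uniformly small as $T_0\to\infty$. With $\bar\alpha=\min(\alpha,1/2)$ and $0<h\le1$, we have
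$$\int_{-2T}^{2T}\frac{h^\alpha\,dt}{(h+|t|)^{\alpha}}\le CTh^{\bar\alpha},\qquad \int_{\mathbb R}\frac{h^\alpha\,dt}{(h+|t|)^{\alpha+1}}\le C.\tag{4.2}$$

Let $S(t)$ be the symmetric matrix with zero diagonal and entries $S_{ab}=\sqrt{2/(d-1)}\,\sin(2\pi n_{ab}t)$. Here the $n_{ab}$ are fixed positive integers, distinct for distinct pairs $\{a,b\}$. Then $S$ is $1$-periodic and
$$S(0)=0,\qquad \int_0^1S\,dt=0,\qquad\int_0^1S^2\,dt=I.$$

Define an orthogonal matrix $\Gamma$ by $\Gamma e_a=e_{a+1}$ for $a<d$ and $\Gamma e_d=(-1)^{d+1}e_1$. Its diagonal vanishes, and its characteristic polynomial $x^d+(-1)^d$ has no root in $(-\infty,0]$. By compactness there is $c_0>0$ with
$$3c_0(1+y)|\xi|\le|(I+y\Gamma)\xi|\le(1+y)|\xi|\qquad(y\ge0).\tag{4.3}$$

On $[0,T]$ we write $s=T-t$ and $\nu=\omega/(1+\omega s)$, so that $1/(2T)\le\nu\le\omega$. Define
$$A(t)=\begin{cases}0,&0\le t\le T^{-2},\\ S(\Omega t),&T^{-2}\le t\le T-\Omega^{-1},\\ \omega(1-\Omega s)\Gamma,&T-\Omega^{-1}\le t\le T.\end{cases}$$
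This matrix is continuous, has zero diagonal, and satisfies $|A'|\le C\omega\Omega$. The oscillating part produces confinement. The final ramp ensures that trajectories, followed backward in time, move apart without crossing.

**Lemma 4.1.** *Let $\hat A$ be Lipschitz with $|\hat A-A|\le1/\Omega$, and let $\mu\ge0$ with $\int_0^T\mu\le1/T$. Consider on $[0,T]$ the equation*
$$\ddot\xi=-2\dot\xi+\hat A'(t)\xi+g.$$

*(i) If a bounded family of solutions satisfies $|g|\le\mu\sup(\nu|\xi|+|\dot\xi|/T)$, with the supremum taken over the family, then*
$$\sup\big(|\xi(t)|+|\dot\xi(t)|\big)\le\omega^2e^{-t}\sup\big(|\xi(0)|+|\dot\xi(0)|\big).$$

*(ii) If $|\xi(T)|=1$, $|\dot\xi(T)|\le\sqrt\omega$ and $|g|\le\mu\,\omega e^{s}$, then*
$$2c_0(1+\omega s)\le e^{-s}|\xi|\le2(1+\omega s),\qquad e^{-s}|\dot\xi|\le CT\omega .$$

*Proof.* Put $\eta=e^{-s}\xi$, $\pi=\dot\eta-\hat A\eta$ and $W=(\eta,\pi)$. Since $1+|\hat A|\le CT\nu$,
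$$e^{-s}|\dot\xi|\le|\pi|+CT\nu|\eta|.\tag{4.4}$$
A direct computation gives $\dot W=(J+M)W+(0,G)$, where
$$J=\begin{pmatrix}0&I\\0&0\end{pmatrix},\quad M=\begin{pmatrix}\hat A&0\\ \mathbf 1_{t>T^{-2}}I-\hat A^2&-\hat A\end{pmatrix},\quad G=\mathbf 1_{t\le T^{-2}}\,\eta+e^{-s}g .$$
We have $|M|\le C\omega^2$. Because $S$ and $I-S^2$ have mean zero, the primitive $\Pi=\int_0^tM$ satisfies $|\Pi|\le C\omega^2/\Omega$. Hence $\tilde W=(I-\Pi)W=(\tilde\eta,\tilde\pi)$ solves
$$\tilde W'=J\tilde W+(0,G)+E,\qquad |E|\le\Omega^{-1/2}\big(|\tilde W|+|G|\big),\tag{4.5}$$
with $E=(J\Pi-\Pi J-\Pi M)W-\Pi(0,G)$.

(i) Let $\mathcal N=\sup(\nu|\tilde\eta|+|\tilde\pi|)$, which is comparable to $\sup(\nu|\eta|+|\pi|)$. By (4.4), $|G|\le C(T\mathbf 1_{t\le T^{-2}}+\mu)\mathcal N$. Using $\dot\nu=\nu^2$ and (4.5), we find
$$\dot{\mathcal N}\le\Big(\nu+C\big(T\mathbf 1_{t\le T^{-2}}+\mu+T\omega\Omega^{-1/2}\big)\Big)\mathcal N .$$
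Since $\int_0^T\nu=\log(1+\omega T)$, it follows that $\mathcal N(t)\le C\omega T\,\mathcal N(0)$. Moreover $|\xi|+|\dot\xi|\le CTe^s\mathcal N$ and $\mathcal N(0)\le Ce^{-T}\sup(|\xi(0)|+|\dot\xi(0)|)$. This proves (i).

(ii) Let $\mathcal Y=\max_t(|\tilde\pi|+|\tilde\eta|/T)$. Then
$$\int_0^T|G|\le C(\mathcal Y+\omega)/T,\qquad \int_0^T|E|\le CT^2\Omega^{-1/2}(\mathcal Y+\omega).$$
The final values are $\tilde\eta(T)=\xi(T)+o(1)$ and $\tilde\pi(T)=-\omega\Gamma\xi(T)+O(\sqrt\omega)$. Integrating (4.5) backward gives first $\mathcal Y\le C\omega$, and then
$$\pi=-\omega\Gamma\xi(T)+o(1)\,\omega,\qquad \eta=(I+\omega s\Gamma)\xi(T)+o(1)(1+\omega s).$$
We conclude by (4.3) and (4.4). ∎

### 4.2. A regularized model

**Frames.** Put $\mathsf x_k=\prod_{j<k}\lambda_j$ and $\mathsf t_k=\prod_{j<k}\tau_j$. In *frame $k$* the units of length, time and mass are $\mathsf x_k$, $\mathsf t_k$ and $\mathsf x_k^\alpha/\mathsf t_k$, and time is counted from $\sum_{j<k}\mathsf t_jT_j$. Equation (1.1) has the same form in every frame.

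*Stage $k$* is the interval $[0,T_k]$ of frame $k$. The stages are consecutive and accumulate at
$$t^*=\sum_k\mathsf t_kT_k<\infty .$$
In frame $k$ this instant is a number $T^*\in[T,T+1]$. We also set
$$P_k=\prod_{j\le k}\kappa_j^{-1},\qquad N_k=P_k^{\,r},\qquad\delta_k=N_k^{-1}P_k^{-4}.$$
Let $\mathbb G_k$ be the set of centres of the $N_k^d$ equal subcubes of $[-\frac12,\frac12]^d$.

**Generations.** Generation $k$ consists of finitely many *clusters* and their mirror images under $z\mapsto-z$. We describe it in frame $k$. Cluster $j$ has a mass $m_j$, a size $h_j$, a reference time $t_j$ and a reference path $Y_j$. Let $\gamma=\gamma_k=2\tau_{k-1}$, with $\gamma_0=0$.

The *resting cluster* $j=0$ has $Y_0\equiv(2L,\dots,2L)$, $h_0=L$ and $t_0=0$. Its mass, which is comparable to $L^\alpha$, is defined by
$$2m_0N^{-d}\sum_{y\in\mathbb G}|Y_0+Ly|^{-\alpha}=2-\gamma.\tag{4.6}$$

To define the *moving clusters* $j=1,2,\dots$, divide $[T^{-2},T]$ into cells of length $1/n$. There is one cluster for each cell and each entry $(a,b)$ of $A$ whose increment $\Delta_j$ over that cell is nonzero. Necessarily $a\ne b$. Choose $t_j$ in the cell so that these times are at least $1/(d^2n)$ away from one another and from the endpoints of the cells.

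Let $u_j$ and $u_j^\perp$ be the images of $e_a$ and $\operatorname{sgn}(\Delta_j)e_b$ under the rotation of the $(a,b)$-plane by the angle $j/n^2\le\sigma$. Set $h_j=\sigma\ell$ and
$$Y_j(t)=\ell u_j^\perp+s_j(t)u_j,\qquad s_j(t)=\int_{t_j}^te^{-\gamma(t'-t_j)}dt',\qquad m_j=\frac{|\Delta_j|\,\ell^\alpha}{c_\alpha},$$
where $c_\alpha=2\alpha\int_{\mathbb R}(1+y^2)^{-1-\alpha/2}dy$. Then $\ddot Y_j=-\gamma\dot Y_j$, and
$$|\Delta_j|\le C\omega\Omega/n,\qquad\sum_j|\Delta_j|\le\Omega^2.$$

On $[0,T^*]$, $|s_j|$ is comparable to $|t-t_j|$. The lines $\mathbb Ru_j$ lie within an angle $\sigma$ of the coordinate axes and make mutual angles of at least $n^{-2}$. Therefore, for distinct $j,j'\ge1$ and $y\in\mathbb G$,
$$|Y_j|\ge c(\ell+|t-t_j|),\quad |Y_j\pm(Y_0+Ly)|\ge c(L+|t-t_j|),\quad |Y_j\pm Y_{j'}|\ge cn^{-3}.\tag{4.7}$$

**Initial data.** Each cluster of generation $q$ is made of $N_q^d$ *bumps* of equal mass, labelled by $\mathbb G_q$. Fix an even smooth probability density $\chi$ supported in $\{|x|+|v|\le1\}$. At time $0$ of frame $0$, bump $i$ of generation $q$ has density
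$$\mathsf m_i\,\delta_q^{-2d}\chi\big((z-z_i)/\delta_q\big),$$
where $\mathsf m_i$ denotes its mass in the frame under consideration. The mirror bump has centre $-z_i$. The centres $\mathbf z=(z_i)$, one for each mirror pair, are the unknowns of the construction. The trajectory $(X_i,V_i)$ issued from $z_i$ is called the *marker* of the bump.

**Dynamics.** Fix $K\ge1$ and keep only generations $0,\dots,K$. Let $\psi_K$ be smooth and even, with $0\le\psi_K\le\psi$ and $\psi_K=\psi$ outside a ball of radius at most $1/K$. Let $F_K$ be the corresponding force.

Whenever we differentiate the kernel or use its exact value below, its argument has a positive lower bound determined by the parameters of generations $0,\dots,K$. We take the radius of the ball smaller than all these bounds.

For $\theta\in[0,1]$, the particles of generation $q$ move under the force $\theta F_K(f)+(1-\theta)\bar F_q$, where $f$ is the total density and
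$$\bar F_q=\begin{cases}-2v+A'(t)x&\text{during stage }k<q\text{ (in frame }k),\\ -\gamma_qv&\text{from the start of stage }q\text{ on (in frame }q).\end{cases}$$
The kernel is regular and $\bar F_q$ is linear. The contraction argument of [1] therefore gives a unique solution on $[0,t^*]$, whose flows are smooth in $z$ and continuous in $(\theta,\mathbf z)$. By uniqueness, it is even in $z$.

We impose two conditions on each cluster $j$ of each generation $k\le K$, in frame $k$.

- **(B1)** At time $0$ the markers of the cluster have a common velocity. The positions of those labelled $y$ and $y'$ differ by $h_j(y-y')$.
- **(B2)** At time $t_j$ the centre of mass and mean velocity of the cluster are $Y_j(t_j)$ and $\dot Y_j(t_j)$.

These are $2dN_k^d$ scalar equations per cluster. They form a square system $\Phi(\theta,\mathbf z)=0$ with $\Phi$ continuous. For $\theta=0$ the flows are linear and invertible, and the centre of mass of a cluster is the mean of its markers. Hence $\Phi(0,\cdot)$ is an affine bijection.

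### 4.3. A priori estimates

When working in frame $k$, we call generations $q>k$ *young*. Consider the following bounds, for all $k\le K$, in frame $k$.

**(H1)** On $[0,T^*]$, the particles of bump $y$ of the resting cluster of generation $k$ satisfy
$$|x-Y_0-Ly|+|v|\le\varepsilon L,$$
and those of its moving cluster $j$ satisfy
$$|x-Y_j|\le T^2\sigma\ell+\varepsilon|t-t_j|,\qquad|v-\dot Y_j|\le\varepsilon .$$

**(H2)** On $[0,T]$, the difference $\xi=X_i-X_l$ of two distinct young markers satisfies
$$c_0(1+\omega s)|\xi(T)|\le e^{-s}|\xi|\le3(1+\omega s)|\xi(T)|,\qquad e^{-s}|\dot\xi|\le T^2\omega|\xi(T)| .$$

**(H3)** On $[0,T]$, the particles and the spatial density $\rho_i$ of a bump $i$ of generation $q>k$ satisfy
$$|x-X_i|+|v-V_i|\le e^{-t}P_q^2\delta_q,\qquad\|\psi_K*\rho_i\|_{L^\infty}\le P_q^{-1}.$$

**Proposition 4.1.** *Let $\Phi(\theta,\mathbf z)=0$. If (H1)–(H3) hold, then they hold with strict inequalities, and the initial datum is supported in $\{|x|+|v|\le T_0^2\}$. If $\theta=0$, then (H1)–(H3) do hold.*

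*Proof.* Assume (H1)–(H3). By (H1), the bounds (4.7) remain valid, with a smaller $c$, for the particles of the clusters concerned. Steps A and B below derive consequences of the hypotheses. Step C improves (H2) and (H3), and Step D improves (H1).

**Step A: geometry of the young generations.** Generation $k$ has mass at most $CL^\alpha$ and lies in $\{|x|+|v|\le T^2\}$ on $[0,T^*]$. We claim that on $[0,T^*]$
$$\text{the young generations have mass}\le e^{-\alpha T}\text{ and lie in }Q=\{|x|+|v|\le\sqrt\kappa\}.\tag{4.8}$$
We argue by downward induction on $k$. In frame $k+1$ these generations have mass at most $1$, and from time $0$ on they lie in $\{|x|+|v|\le T_{k+1}^2\}$. In frame $k$ their mass is therefore at most $\lambda^\alpha/\tau\le e^{-\alpha T}$, and they lie in $Q$ for $t\ge T$. For $t\le T$, apply (H2) to a marker and its mirror image to get $|X_i|+|V_i|\le CT^4\omega\kappa$. Together with (H3), this proves (4.8).

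Next we show, again by downward induction, that at time $0$ of frame $k$ the markers of generations $\ge k$ satisfy
$$|V_i-V_l|\le T^3|X_i-X_l|,\qquad\sum_{l\ne i}\mathsf m_l|X_i-X_l|^{-\alpha}\le T.\tag{4.9}$$
By (H2) and (4.9) for $k+1$, the young markers satisfy on $[0,T]$
$$|V_i-V_l|\le CT^2\nu|X_i-X_l|,\qquad\sum_{l\ne i,\ l\text{ young}}\mathsf m_l|X_i-X_l|^{-\alpha}\le\frac{CT}{\tau(1+\omega s)^{\alpha}}.\tag{4.10}$$

For the first bound in (4.9) there are four cases.

- If both markers are young, use (4.10) and $\nu(0)\le1/T$.
- If both belong to one cluster of generation $k$, use (B1).
- Otherwise, if neither belongs to a moving cluster of generation $k$, their distance is at least $cL$ and their speeds are at most $\varepsilon L$.
- In the remaining case their distance is at least $cn^{-3}$. The map $U(x)=-x/\max(|x|,T^{-2})-\gamma x$ is $2T^2$-Lipschitz, and $\dot Y_j(0)=U(s_j(0)u_j)$. By (H1) and (4.8), every marker satisfies $|V_i-U(X_i)|\le CT^3\varepsilon$, which suffices.

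For the second bound, a marker of generation $k$ receives at most $Cm_jh_j^{-\alpha}\le C$ from its own cluster, by (B1) and $\alpha<d$. A young marker receives at most $1$ from the young markers, by (4.10). All other terms involve distances at least $cL$ and total mass at most $CL^\alpha$. This proves (4.9).

Now let $i$ be a marker of generation $q$. We claim that at time $0$ of frame $k\le q$, its distance to the other markers of generations $\ge k$ is at least $\kappa_k\cdots\kappa_q/N_q$. For $k=q$ this follows from (B1), (H1), (4.7) and (4.8). If it holds for $k+1$, then (H2) gives, for every young $l\neq i$ in stage $k$,
$$|X_i-X_l|\ge c_0e^{-t}(1+\omega s)\frac{\kappa_k\cdots\kappa_q}{N_q}\ge c_0e^{-t}P_q^3\delta_q.\tag{4.11}$$
At $t=0$ the markers of generation $k$ are at distance at least $cL$ from $X_i$, so the induction closes.

By (4.11) and (H3), the radius of a young bump is $o(1)$ times the distance from its marker to any other young marker. Thus particles $(x,v)$ and $(y,w)$ of different young bumps satisfy
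$$|v-w|\le CT^2\nu|x-y|.\tag{4.12}$$
Also, by (4.10), (H3) and (4.2), at every young particle
$$\psi_K*\rho^{\rm young}\le\mathsf a(t):=\frac{CT}{\tau(1+\omega s)^{\alpha}}+\kappa,\qquad\int_0^T\mathsf a\,dt\le T^{-4}.\tag{4.13}$$

**Step B: the force near the origin.** The force generated by generation $k$ is odd in $z$, and its second derivatives on $Q$ are bounded by $C\ell^{-\alpha-2}$. Up to a remainder with Lipschitz constant $C\sqrt\kappa\,\ell^{-\alpha-2}\le\varepsilon$, it therefore equals its linearization
$$\Big(\alpha\int\frac{w\otimes y}{|y|^{\alpha+2}}\,df\Big)x-\Big(\int\psi(y)\,df\Big)v ,$$
where the integrals run over generation $k$.

By (4.6) and (H1), the resting cluster and its mirror image contribute $-(2-\gamma)v$ plus a linear map of norm at most $C\varepsilon$. Write the contribution of the moving clusters as $B(t)x-a(t)v$. By (4.2) and (4.7),
$$\int_0^Ta\,dt\le CT\Omega^2\ell^{\bar\alpha}\le\varepsilon,\qquad a+|B|\le C\Omega^2\ell^\alpha n^{\alpha+1}\le\varepsilon\quad\text{for }t\ge T .$$
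We claim that
$$\Big|\int_0^tB\,dt'-A(t)\Big|\le\Omega^{-1}\qquad(0\le t\le T).\tag{4.14}$$
Replace the particles of cluster $j$ by $(Y_j,\dot Y_j)$. By (H1) and (4.2), this changes $\int_0^tB$ by at most $CT^2\sigma|\Delta_j|$. The cluster and its mirror image then contribute
$$2\alpha m_j\int_{s_j(0)}^{s_j(t)}\frac{u_j\otimes(\ell u_j^\perp+yu_j)}{(\ell^2+y^2)^{1+\alpha/2}}\,dy .$$
Taken over all of $\mathbb R$, this expression equals
$$|\Delta_j|\,u_j\otimes u_j^\perp=\Delta_j\,e_a\otimes e_b+O(\sigma|\Delta_j|).$$
Up to an error $C(\ell n)^\alpha|\Delta_j|$, the contribution has this value if the cell of $j$ precedes $t$, and vanishes if the cell follows $t$. The cells containing $t$ contribute $O(\omega\Omega/n)$ to both terms of (4.14). The total error is at most
$$C\big(T^2\sigma\Omega^2+(\ell n)^\alpha\Omega^2+\omega\Omega/n\big)\le\Omega^{-1},$$
as claimed.

After its own stage, generation $j$ thus acts on $Q_j$ as $-(2-\gamma_j)v$ plus a $C\varepsilon_j$-Lipschitz remainder. Passing to the next frame multiplies damping rates by $\tau_j$, and Lipschitz constants by at most $\tau_j$. The rates telescope:
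$$\sum_{j<k}(2-\gamma_j)\tau_j\cdots\tau_{k-1}=\gamma_k .$$
Hence, in frame $k$ and for $t\ge0$, the generations $j<k$ together exert on $\{|x|+|v|\le T^2\}$ the force
$$-\gamma v+\mathcal R^{\rm old},\qquad \mathcal R^{\rm old}\text{ odd},\qquad\operatorname{Lip}\mathcal R^{\rm old}\le C\varepsilon\tau.\tag{4.15}$$
Adding generation $k$, we see that during stage $k$ the young particles obey
$$\ddot x=-2\dot x+\hat A'x+\theta\big(\mathcal R+F^{\rm young}\big),\qquad\hat A=\theta\int_0^tB\,dt'+(1-\theta)A,\tag{4.16}$$
with $\int_0^T\operatorname{Lip}_Q\mathcal R\,dt\le CT\varepsilon$. By (4.14), $\hat A$ is admissible in Lemma 4.1.

**Step C: improvement of (H2) and (H3).** Put $\mu=CT^2(\mathsf a+\operatorname{Lip}_Q\mathcal R)$. Then $\int_0^T\mu\le1/T$.

Let $\xi=X_i-X_l$ be the difference of two young markers. We split the young sources $(y,w)$ in two. If $|y-X_i|\le2|\xi|$, then Step A gives $|w-V_i|+|w-V_l|\le CT^2\nu|\xi|$. Otherwise the source lies in neither bump, and the mean value theorem and (4.12) give
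$$\big|\psi(X_i-y)(w-V_i)-\psi(X_l-y)(w-V_l)\big|\le CT^2\nu|\xi|\,\psi(X_i-y).$$
By (4.13), the values of $F^{\rm young}$ at the two markers differ by at most $CT^2\mathsf a\,\nu|\xi|$.

In view of (4.16) and (H2), $\xi$ solves the equation of Lemma 4.1 with $|g|\le\mu\,\omega e^s|\xi(T)|$. By (4.11), $\xi(T)\ne0$. By (4.9) for $k+1$,
$$|\dot\xi(T)|\le T_{k+1}^3\tau^{-1}|\xi(T)|\le\sqrt\omega\,|\xi(T)|.$$
Lemma 4.1(ii) now gives (H2) with strict inequalities.

Next let $\zeta=x-X_i$, where $x$ runs over the particles of a bump $i$ of generation $q>k$. In the equation for $\zeta$, the other young bumps contribute at most $C\mathsf a(T^2\nu|\zeta|+|\dot\zeta|)$. Bump $i$ itself contributes at most $C\mathsf a\sup|\dot\zeta|$. Lemma 4.1(i) therefore applies in every stage before stage $q$. A change of frame multiplies radii by at most $1/\lambda$. In stage $k$ we obtain
$$|\zeta|+|\dot\zeta|\le e^{-t}\omega_k^2\,\delta_q\prod_{j<k}\frac{\omega_j^2}{\kappa_j}<e^{-t}P_q^2\delta_q .$$

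Consider the phase-space density of the bump, normalized to mass one. By (4.16), it grows along trajectories at a rate at most $d(2+\mathsf a+\operatorname{Lip}_Q\mathcal R)$. A complete stage followed by a change of frame multiplies it by at most
$$e^{d(2T+1)}\lambda^{2d}\tau^{-d}=(e\kappa^2/\tau)^d\le1 .$$
So in stage $k$ it is bounded by $C\delta_q^{-2d}e^{2dt}$. Integrating over the velocity support gives $\|\rho_i\|_{L^\infty}\le C\mathsf m_i(e^tP_q^2/\delta_q)^d$. Since $\mathsf m_i\le e^{-\alpha T}N_q^{-d}$, inequality (2.2) yields
$$\|\psi_K*\rho_i\|_{L^\infty}\le CN_q^{\alpha-d}P_q^{6\alpha}<P_q^{-1},$$
provided $r(d-\alpha)\ge6\alpha+2$. Thus (H3) is strict.

**Step D: improvement of (H1).** At time $0$ of frame $k$, the bumps of generation $k$ have radius at most $\kappa$. This follows from (H3) at the end of stage $k-1$, or from the choice of $\delta_0$ if $k=0$.

Apply Lemma 2.2 to the union of the resting cluster and its mirror image. By (B1) and (B2), their particles start within $2\kappa$ of the points $\pm(Y_0+Ly,0)$. The term $g$ has three sources.

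- The remainder in (4.15) contributes at most $C\varepsilon\tau L$.
- The young generations contribute at most $Ce^{-\alpha T}L^{-\alpha}$.
- For a moving cluster $j$, pair each source $(y,w)$ with $(-y,-w)$. Since $\big||x-y|-|x+y|\big|\le CL$, the cluster and its mirror image contribute at most
$$Cm_j\Big(L(L+|t-t_j|)^{-\alpha-1}+\varepsilon L(L+|t-t_j|)^{-\alpha}\Big).$$

The last terms, summed over $j$ and integrated in time, give at most $CT\Omega^2(\ell/L)^\alpha L\le\varepsilon\tau L$. Hence
$$|x-Y_0-Ly|+|v|\le CT^2\varepsilon\tau L<\varepsilon L .$$

Now consider a moving cluster $j$. Let $g$ be the force on it other than $-\gamma v$ and its self-interaction. Besides $\mathcal R^{\rm old}$, the sources of $g$ have bounded velocities and fall into three groups.

- The resting clusters have mass at most $CL^\alpha$ and distance at least $c(L+|t-t_j|)$.
- The mirror image of $j$ and the young generations have mass at most $C\ell^\alpha$ and distance at least $c(\ell+|t-t_j|)$.
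- The other moving clusters have mass at most $C\Omega^2\ell^\alpha$ and distance at least $cn^{-3}$.

Let $\Lambda(t)$ be the Lipschitz constant of $g$ on the convex set specified in (H1). By (4.2) and (4.15),
$$\int_0^{T^*}\max|g|\,dt=o(1)\,\varepsilon,\qquad\int_{|t-t_j|\le1}\Lambda\,dt\le C,\qquad\Lambda\le T^{-2}\ \text{ for }|t-t_j|\ge1 .$$

The self-interaction does not accelerate the centre of mass. By (B2), the mean velocity therefore stays within $\varepsilon/2$ of $\dot Y_j$, and the centre of mass within $\varepsilon|t-t_j|/2$ of $Y_j$.

By Lemma 2.2, the diameters $D_x,D_v$ of the cluster satisfy
$$D_x'\le D_v,\qquad D_v'\le\Lambda(D_x+D_v).$$
By (B1), $D_x(0)\le C\sigma\ell$ and $D_v(0)\le2\kappa$. The quantity $D_x/T+D_v$ grows by a bounded factor on each interval where $|t-t_j|\ge1$, and $D_x+D_v$ grows by a bounded factor in between. Thus $D_x+D_v\le CT\sigma\ell$, and (H1) is strict.

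The statement about the initial support follows from Step A with $k=0$.

Finally, let $\theta=0$, without assuming (H1)–(H3). Then $\hat A=A$, and all terms $g$ in Steps C and D vanish. The second part of Step C gives (H3), and Step D then gives (H1). Step A and Lemma 4.1(ii) give (H2) by downward induction on $k$. ∎

### 4.4. Existence of the cascade and the limit $K\to\infty$

**Proposition 4.2.** *For every $K$ there is $\mathbf z$ such that $\Phi(1,\mathbf z)=0$ and (H1)–(H3) hold.*

*Proof.* Let $\mathcal Z$ be the zero set of $\Phi$, and let $\mathcal Z_0\subset\mathcal Z$ be the part where (H1)–(H3) hold. These conditions compare continuous functions on compact sets of times and particle labels. By Proposition 4.1, $\mathcal Z_0$ is compact and relatively open in $\mathcal Z$.

Hence there is a bounded, relatively open set $\mathcal O$ of pairs $(\theta,\mathbf z)$ with $\mathcal Z_0\subset\mathcal O$ and $\overline{\mathcal O}\cap\mathcal Z=\mathcal Z_0$. Its slice $\mathcal O_0$ contains the unique zero of the affine bijection $\Phi(0,\cdot)$. The homotopy invariance of the Brouwer degree gives
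$$\deg(\Phi(1,\cdot),\mathcal O_1,0)=\deg(\Phi(0,\cdot),\mathcal O_0,0)=\pm1 ,$$
so $\mathcal Z_0$ contains a point with $\theta=1$. ∎

*Proof of Theorem 2.2.* By the scaling used to define the frames, it suffices to find one nonzero datum for the time $t^*$ of Section 4.2. We work in frame $0$, with $T_0$ now fixed.

Proposition 4.2 provides a classical solution $f_K$ of (1.1) with kernel $\psi_K$. The supports of the $f_K$ on $[0,t^*]$ lie in a fixed compact set. Generation $q$ has mass at most $\exp(-\alpha\sum_{j<q}T_j)$. Thus for every $m$
$$\|f_K(0)\|_{C^m}\le C_m\sum_{q\ge0}\exp\Big(-\alpha\sum_{j<q}T_j\Big)\,\delta_q^{-2d-m}.$$
The series converges, because $\sum_{j<q}T_j\ge q^2/2$ whereas $\log(1/\delta_q)=O(q\log q)$. Along a subsequence, $f_K(0)$ converges in every $C^m$ to some $f^0\in C_c^\infty$. This limit is nonnegative, and it is nonzero because the mass of generation $0$ is fixed.

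Suppose that (1.1) has a classical solution $f$ on $[0,t^*]$ with datum $f^0$. The difference $g_K=f_K-f$ satisfies
$$\partial_tg_K+v\cdot\nabla_xg_K+\nabla_v\cdot\big(F_K(f_K)g_K\big)=-\nabla_v\cdot\big((F_K(f_K)-F(f))f\big).$$
On the support of $f$, the field $F_K(f_K)-F(f)$ and its $v$-divergence are bounded by
$$C\Big(\psi*\!\int|g_K|\,dv+\|\psi-\psi_K\|_{L^1}\Big).$$
The function $|f|+|\nabla_vf|$ is bounded with compact support, and $\psi\in L^1_{\rm loc}$. Consequently
$$\frac d{dt}\|g_K\|_{L^1}\le C\big(\|g_K\|_{L^1}+\|\psi-\psi_K\|_{L^1}\big),$$
with $C$ depending on $f$ but not on $K$. Thus $f_K(t^*)\to f(t^*)$ in $L^1$ along the subsequence.

Put $R_k=L_k\mathsf x_k$. For $K\ge k$, (H1) applied to the resting cluster of generation $k$ gives
$$\int_{|x|\le CR_k}f_K(x,v,t^*)\,dx\,dv\ge c\,R_k^\alpha/\mathsf t_k\ge c\,R_k^\alpha .$$
The same bound then holds for $f(t^*)$ and every $k$. Since $R_k\to0$ and $\alpha<d$, this contradicts the boundedness of $\rho(t^*)$. The first assertion follows.

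Now let $\alpha<d-1$. By Lemma 2.1, the weak solution is classical before $T_{\max}$, so $T_{\max}\le t^*$. The same lemma shows that $\int_0^{T_{\max}}\|\psi*\rho\|_{L^\infty}dt=\infty$.

Finally, let $\alpha q'<d$ and $t_1<T_{\max}$, and set $I(t)=\int_{t_1}^t\|\psi*\rho\|_{L^\infty}dt'$. The support of $f$ stays bounded, so Hölder's inequality and the formula for $f$ along characteristics give
$$I'\le C\|f(t)\|_{L^q}\le C\|f(t_1)\|_{L^q}\,e^{dI}.$$
Integrating $e^{-dI}I'$ over $[t_1,T_{\max})$ yields $1/d\le C\|f(t_1)\|_{L^q}(T_{\max}-t_1)$, which is the stated lower bound. ∎
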